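\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\hfg}{\widehat{\mathfrak{g}}}
\newcommand{\cfg}{\check{\mathfrak{g}}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bU}{\mathbb{U}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\modd}{\text{-}\mathrm{mod}}
\newcommand{\pp}[1]{(\!(#1)\!)}
\newcommand{\vac}{|0\rangle}
\DeclareMathOperator{\pole}{pole}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{A short proof of the depth inequality in local geometric Langlands}
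\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{17B67, 17B69, 22E57}
\keywords{Local geometric Langlands, Moy--Prasad filtration, opers, slope, affine vertex algebras}

\begin{abstract}
Chen and Kamgarpour proved that the slope of an oper is at most the depth of the category of critical level modules having that oper as central character. The known proofs expand the Fourier coefficients of the Segal--Sugawara fields into monomials and then reorder the monomials. We give a proof which does neither. One induction in the vacuum module bounds the pole of every field on a Moy--Prasad fixed vector, and for the Segal--Sugawara fields this bound is the theorem. An appendix gives an elementary proof of the opposite inequality, which Yang obtained from categorical Moy--Prasad theory.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Ramification can be measured on both sides of the local Langlands correspondence. For a Galois parameter one uses the ramification filtration, and for a representation of a $p$-adic group one uses the depth of Moy and Prasad \cite{MP}. In good cases the two measurements should agree. This note concerns the version of that principle for loop groups, which is due to Chen and Kamgarpour \cite{CK}.

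\subsection{Local geometric Langlands}
Fix a simple adjoint group $G$ over $\bC$, with Lie algebra $\fg$ and exponents $d_1,\dots,d_\ell$. Write $\hfg_c=\fg\pp{t}\oplus\bC\mathbf 1$ for the affine Kac--Moody algebra at the critical level. All modules are smooth, and $\mathbf 1$ acts on them as the identity.

Let $\Op$ be the ind-scheme of opers on the punctured disk for the dual Lie algebra $\cfg$. By \cite{DS}, each $\chi\in\Op$ has a unique canonical form
\[
\partial_t+p_{-1}+\sum_{i=1}^{\ell}v_i(t)\,p_i,\qquad v_i(t)=\sum_m v_{i,m}\,t^{-m-1}\in\bC\pp{t}.
\]
Here $p_{-1}+\sum_i\bC p_i$ is the Kostant slice of $\cfg$, and $p_i$ has principal degree $d_i$. Feigin and Frenkel \cite{FF} identified $\bC[\Op]$ with the centre $\cZ_c$ of the completed enveloping algebra of $\hfg_c$. The modules with central character $\chi$ form a category $\hfg_c\modd_\chi$ on which $G\pp{t}$ acts. In the proposal of Frenkel and Gaitsgory \cite{FG}, this category corresponds to the local system underlying $\chi$.

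\subsection{Slope and depth}
For a Laurent series $\phi(z)$ with coefficients in a vector space, let $\pole(\phi)$ be the largest $n\in\bZ$ such that $z^{-n}$ occurs in $\phi$. This may be negative, and $\pole(0)=-\infty$. The \emph{slope} $s(\chi)$, as defined in \cite{CK}, is the least real number $r\ge0$ such that
\begin{equation}\label{eq:slope}
\pole(v_i)\le (r+1)(d_i+1)\qquad\text{for all } i.
\end{equation}
These conditions cut out a closed subscheme $\Op^r\subset\Op$. Its equations are $v_{i,m}=0$ for $m+1>(r+1)(d_i+1)$.

To a point $x$ of the Bruhat--Tits building $\cB$ of $G\pp{t}$ and a real number $r\ge0$, Moy and Prasad attach a pro-unipotent group $G_{x,r^+}$, with Lie algebra $\fg_{x,r^+}$. The strongly $G_{x,r^+}$-equivariant objects of $\hfg_c\modd_\chi$ are the \emph{integrable} modules, that is, those on which $\fg_{x,r^+}$ acts through an algebraic representation of $G_{x,r^+}$ \cite[Ch.~10]{Fr}. The \emph{depth} $d(\hfg_c\modd_\chi)$ is the infimum of the $r\geq 0$ for which there is a non-zero such object for some $x\in\cB$.

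\subsection{Main results}
We give a new proof of the following two results, which are Theorems 1 and 2 of \cite{CK}.

\begin{thm}\label{t:main}
Every oper $\chi\in\Op$ satisfies $s(\chi)\le d(\hfg_c\modd_\chi)$.
\end{thm}

\begin{thm}\label{t:support}
For all $x\in\cB$ and $r\ge0$, the centre $\cZ_c\simeq\bC[\Op]$ acts on
$\bU_{x,r}=\Ind_{\fg_{x,r^+}\oplus\bC\mathbf 1}^{\hfg_c}\bC$
through its quotient $\bC[\Op^r]$.
\end{thm}

\subsection{Idea of the proof}
For hyperspecial $x$ and integral $r$, Theorem \ref{t:support} goes back to Beilinson and Drinfeld \cite[\S3.8]{BD}. The general proof in \cite[\S\S3.2--3.5]{CK} has three steps. Each Fourier coefficient of a Segal--Sugawara field is expanded as an infinite sum of monomials, with control of their lengths and indices. An induction on length then allows the factors of a monomial to be reordered. Finally, a count shows that one of the factors lies in $\fg_{x,r^+}$.

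The later proofs known to us follow the same plan. Yang reproduces it in his setting \cite[\S4.5.1]{Ya}. The most compact version is that of Yi \cite[Lemma 33]{Yi}, for modules attached to toral types. There the count takes a few lines, and it is performed on an expansion into ordered monomials prepared in the proof of \cite[Proposition 29]{Yi}.

We observe that no such expansion is needed. Condition \eqref{eq:slope} bounds the pole of a series, and on a module with central character $\chi$ the series $v_i(z)$ is itself a field. So we bound poles of fields directly. If $w$ is killed by $\fg_{x,r^+}$, then a current of weight $\alpha$ applied to $w$ has a pole of order at most $r+1-\alpha(x)$. Proposition \ref{p:pole} says that these bounds add under normally ordered products. Its proof is a single induction, which takes the place of all three steps above.

The induction changes the place at which a normally ordered product is cut. This device is standard for vertex algebras. It is an instance of the Borcherds identity, familiar from Zhu's algebra \cite{Zh} and from twisted modules \cite{BK}. We claim only its application to depth. Like the earlier proofs, ours takes the Feigin--Frenkel theorem as given, since it is needed even to state the results.

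\subsection{The converse}
Chen and Kamgarpour conjectured that Theorem \ref{t:main} is an equality. Yang \cite[Theorem 4.3 and \S4.5.1]{Ya} proved this, in the setting of dg-categories, by categorifying the theory of minimal $K$-types. Appendix \ref{a:converse} gives a direct proof. It is not used for Theorems \ref{t:main} and \ref{t:support}.

\section{Fields on representations of affine Kac--Moody algebras}

In \S\S\ref{ss:MP}--\ref{ss:SS} we state the standard facts that we use. The argument itself is in \S\ref{ss:pole} and \S\ref{ss:proof}.

\subsection{Recollections on Moy--Prasad theory}\label{ss:MP}
Choose a Cartan subalgebra $\ft$ and write $\fg=\bigoplus_\alpha\fg^\alpha$, where $\alpha$ is a root or zero. Put $a_n=a\otimes t^n$. If $x$ lies in the standard apartment $\cA=\ft_\bR$, then $\fg_{x,r^+}$ is the closed span of the elements
\begin{equation}\label{eq:MP}
a_n,\qquad a\in\fg^\alpha,\quad n+\alpha(x)>r.
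\end{equation}
The Kac--Moody cocycle only pairs elements with opposite values of $n+\alpha(x)$, so this span is also a subalgebra of $\hfg_c$.

Every point of $\cB$ is a $G\pp{t}$-translate of a point of $\cA$, and its subalgebras of $\hfg_c$ are obtained by conjugation. Moreover, $G\pp{t}$ fixes $\cZ_c$ pointwise \cite[\S4.3]{Fr}; this is why it acts on $\hfg_c\modd_\chi$. We therefore assume from now on that $x\in\cA$.

\subsection{Recollections on vertex algebras}
Let $V=U(t^{-1}\fg[t^{-1}])\vac$ be the vacuum module. It is graded by degree and by $\ft$-weight: both are zero for $\vac$, and for $a\in\fg^\alpha$ the operator $a_n$ adds $-n$ to the degree and $\alpha$ to the weight. Since $\fg=[\fg,\fg]$, the Lie algebra $t^{-1}\fg[t^{-1}]$ is generated by $t^{-1}\fg$. Hence every vector of positive degree is a sum of vectors $a_{-1}B$, with $a\in\fg$ and $B\in V$.

On any module $W$, each $A\in V$ defines a field $Y(A,z)\colon W\to W\pp{z}$, depending linearly on $A$. One has $Y(\vac,z)=\mathrm{id}$, together with the normally ordered product and commutator formulas \cite[\S3.3 and \S5.1]{FB}:
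\begin{align}
Y(a_{-1}B,z)&=\sum_{n<0}z^{-n-1}\,a_n\,Y(B,z)+\sum_{n\ge0}z^{-n-1}\,Y(B,z)\,a_n,\label{eq:normal}\\
z^{-n-1}\,[a_n,Y(B,z)]&=\sum_{j\ge0}\binom nj z^{-j-1}\,Y(a_jB,z)\qquad(n\in\bZ).\label{eq:comm}
\end{align}
The sum in \eqref{eq:comm} is finite, because $V$ has no vectors of negative degree.

\subsection{Segal--Sugawara fields}\label{ss:SS}
We use the Feigin--Frenkel isomorphism in its usual form \cite[\S4.3]{Fr}. There are vectors $S_1,\dots,S_\ell\in V$, with $S_i$ of degree $d_i+1$ and weight $0$, such that the coefficients of $Y(S_i,z)=\sum_m S_{i,m}z^{-m-1}$ are central and $S_{i,m}$ corresponds to the function $v_{i,m}$. In particular, if $\chi$ has canonical form $(v_1,\dots,v_\ell)$, then
\begin{equation}\label{eq:FF}
Y(S_i,z)\,w=v_i(z)\,w
\end{equation}
for every vector $w$ in a module with central character $\chi$.

\subsection{Poles of fields on a fixed vector}\label{ss:pole}

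\begin{prop}\label{p:pole}
Let $w$ be a vector in a $\hfg_c$-module, and suppose that $\fg_{x,r^+}$ kills $w$. If $A\in V$ has degree $\Delta$ and weight $\mu$, then
\[
\pole\big(Y(A,z)\,w\big)\le (r+1)\Delta-\mu(x).
\]
\end{prop}

\begin{proof}
Call the right-hand side $M$, and write $\equiv$ for equality modulo series $\phi$ with $\pole(\phi)\le M$. We use induction on $\Delta$. The claim is clear for $A=\vac$, so we may take $A=a_{-1}B$, where $a\in\fg^\alpha$ and $B$ has degree $\Delta-1$ and weight $\mu-\alpha$.

For $j\ge0$ the vector $a_jB$ has degree $\Delta-(j+1)$ and weight $\mu$. By induction,
\[
\pole\big(z^{-j-1}Y(a_jB,z)\,w\big)\le M-r(j+1)\le M.
\]
So \eqref{eq:comm} gives $z^{-n-1}[a_n,Y(B,z)]\,w\equiv0$ for every $n$. Now apply \eqref{eq:normal} to $w$, and interchange $a_n$ and $Y(B,z)$ in finitely many terms so that $a_n$ stands on the right exactly when $n+\alpha(x)>r$. These $a_n$ kill $w$, and we are left with
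\[
Y(A,z)\,w\equiv\sum_{n\le r-\alpha(x)}z^{-n-1}\,a_n\,Y(B,z)\,w.
\]
By induction again, every term of this sum has a pole of order at most
\[
\big(r+1-\alpha(x)\big)+\big((r+1)(\Delta-1)-\mu(x)+\alpha(x)\big)=M.\qedhere
\]
\end{proof}

\subsection{Proof of the main theorems}\label{ss:proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Suppose that $\hfg_c\modd_\chi$ contains a non-zero $G_{x,r^+}$-integrable module. The group is pro-unipotent, so it fixes a vector $w\ne0$ by Kolchin's theorem. By \eqref{eq:FF} and Proposition \ref{p:pole},
\[
\pole(v_i)=\pole\big(Y(S_i,z)\,w\big)\le(r+1)(d_i+1)\qquad\text{for all } i.
\]
Thus $s(\chi)\le r$, and we take the infimum over $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:support}]
By Proposition \ref{p:pole}, the element $S_{i,m}$ kills the generator of $\bU_{x,r}$ whenever $m+1>(r+1)(d_i+1)$. These elements topologically generate the ideal of $\Op^r$. This ideal therefore kills the generator and, being central, the whole module.
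\end{proof}

\begin{rem}
The vanishing of $S_{i,m}$ is recorded in \cite[Theorem 4]{CK} for $m\ge(r+1)(d_i+1)$. When $r(d_i+1)\notin\bZ$, Theorem \ref{t:support} requires one further value of $m$. The estimates of that paper supply it after rounding, and Proposition \ref{p:pole} includes it.
\end{rem}

\appendix
\section{Central reductions and the opposite inequality}\label{a:converse}

Choose positive roots for $\fg$, and let $\check\rho\in\cA$ be half the sum of the positive coroots. We call the eigenvalues of $\operatorname{ad}\check\rho$ on $\fg$ \emph{heights}.

\begin{thm}\label{t:converse}
Suppose that $s(\chi)\le r$, and let $x=(r+1)\check\rho$. Then $\bU_{x,r}$ has a non-zero quotient with central character $\chi$. Consequently $s(\chi)=d(\hfg_c\modd_\chi)$.
\end{thm}

Finding such a quotient is the strategy proposed in \cite[\S1.5]{CK}. For integral $r$ it is carried out there by means of the flatness of the local Hitchin map, due to Drinfeld and to Eisenbud and Frenkel \cite{EF}. We also pass to symbols, as Kostant did in finite dimensions \cite{Ko}, but we only need smoothness at one point. Multiples of $\check\rho$ play a similar role in Raskin's work on Whittaker categories \cite{Ra}.

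Let $u$ be the generator of $\bU=\bU_{x,r}$. Let $F_k\subset\bU$ be the span of the vectors obtained from $u$ by applying at most $k$ elements of $\fg\pp{t}$, and put $F_k=0$ for $k<0$. By the Poincar\'e--Birkhoff--Witt theorem, the associated graded space is
\[
R=\Sym\big(\fg\pp{t}/\fg_{x,r^+}\big).
\]
Using the Killing form and the residue, we view $R$ as a ring of functions on the orthogonal complement $L\subset\fg\pp{t}$ of $\fg_{x,r^+}$. If $b\in\fg$ has height $h$, then \eqref{eq:MP} shows that
\begin{equation}\label{eq:L}
b\,t^{-m-1}\in L\qquad\text{whenever}\quad m+1\le(r+1)(h+1).
\end{equation}
In particular, $L$ contains the sum $f$ of the negative simple root vectors, which is a regular element of $\fg$ of height $-1$.

Write $S_i$ as a combination of vectors $a^1_{-1}\cdots a^{d_i+1}_{-1}\vac$. Let $P_i\in\Sym\fg=\bC[\fg]$ be the same combination of the products $a^1\cdots a^{d_i+1}$. It is part of the Feigin--Frenkel theorem that the $P_i$ freely generate $\bC[\fg]^G$ \cite[\S4.3]{Fr}. By \eqref{eq:normal}, the operator $S_{i,m}$ maps $F_k$ to $F_{k+d_i+1}$, and it induces on $R$ multiplication by the function
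\[
\sigma_{i,m}(\xi)=\Res\,t^mP_i(\xi)\,dt\qquad(\xi\in L).
\]
Let $I$ be the set of pairs $(i,m)$ with $m+1\le(r+1)(d_i+1)$.

\begin{lem}\label{l:smooth}
The functions $\sigma_{i,m}$, for $(i,m)\in I$, vanish at $f$ and have linearly independent differentials there.
\end{lem}

\begin{proof}
Let $b$ have height $h$ and let $\lambda\in\bC^\times$. Invariance under $\check\rho(\lambda)$ gives
\[
P_i(f+b)=\lambda^{-d_i-1}P_i(f+\lambda^{h+1}b).
\]
So $P_i(f)=0$, and the differential $(dP_i)_f$ vanishes in all heights other than $d_i$. These differentials are linearly independent because $f$ is regular \cite[Theorem 9]{Ko}. Hence there are $b_j\in\fg$ of height $d_j$ with $(dP_i)_f(b_j)=\delta_{ij}$. For $(j,n)\in I$, the vector $b_jt^{-n-1}$ lies in $L$ by \eqref{eq:L}. The derivative of $\sigma_{i,m}$ at $f$ along this vector is $\delta_{ij}\delta_{mn}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:converse}]
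By Theorem \ref{t:support} and the assumption on $\chi$, the quotient of $\bU$ by the images of the operators $S_{i,m}-\chi(S_{i,m})$, for $(i,m)\in I$, has central character $\chi$. Suppose that this quotient is zero. Then $u\in\sum_jT_j\bU$ for finitely many distinct operators $T_1,\dots,T_q$ from the list. Let $\sigma_j\in R$ be the symbol of $T_j$, and let $e_j$ be its degree. Consider relations
\[
y=\sum_jT_jy_j,\qquad y\in F_k,\quad y_j\in F_{k+\delta-e_j},\quad k,\delta\ge0,
\]
in which the class $\bar y\in R_k$ does not vanish at $f$. There is one with $y=u$ and $k=0$. Choose one with $\delta$ minimal, and let $\bar y_j\in R_{k+\delta-e_j}$ be the class of $y_j$.

If $\delta=0$, then $\bar y=\sum_j\sigma_j\bar y_j$ vanishes at $f$, which is excluded. So $\delta>0$ and $\sum_j\sigma_j\bar y_j=0$. This identity takes place in a polynomial ring in finitely many variables. By Lemma \ref{l:smooth}, the $\sigma_j$ form a regular sequence in the local ring of that polynomial ring at $f$, so the relations among them there are generated by the Koszul relations. Clearing denominators, we obtain $g\in R$ with $g(f)\ne0$ and a skew-symmetric matrix $(c_{jl})$ over $R$ such that
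\[
g\,\bar y_j=\sum_l\sigma_l\,c_{jl}\qquad\text{for all } j.
\]
Taking homogeneous components, we may assume that $g$ has some degree $e$ and that $c_{jl}$ has degree $k+e+\delta-e_j-e_l$.

Lift $g$ to an element $\tilde g$ of order $e$ in the enveloping algebra, and lift $(c_{jl})$ to a skew-symmetric matrix of vectors $\tilde c_{jl}\in F_{k+e+\delta-e_j-e_l}$. The $T_j$ are central, so
\[
\tilde g\,y=\sum_jT_j\Big(\tilde g\,y_j-\sum_lT_l\,\tilde c_{jl}\Big).
\]
The left-hand side lies in $F_{k+e}$, and its class $g\bar y$ does not vanish at $f$. The $j$th bracket lies in $F_{(k+e)+(\delta-1)-e_j}$. This contradicts the minimality of $\delta$, so the quotient is non-zero.

Finally, the action of $\fg_{x,r^+}$ on $\bU$ integrates to the action of $G_{x,r^+}$ by conjugation, and quotients of integrable modules are integrable. Taking $r=s(\chi)$ gives $d(\hfg_c\modd_\chi)\le s(\chi)$, and Theorem \ref{t:main} gives equality.
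\end{proof}

\end{document}
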